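\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem*{MainTheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}

\def\lto{\longrightarrow}
\newcommand{\cO}{\mathcal O}
\newcommand{\Mmu}{\overline M{}^{\mu}}
\newcommand{\MHYM}{\overline M_{\mathrm{HYM}}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Quot}{Quot}
\renewcommand{\qedsymbol}{Q.E.D.}

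\title[Donaldson--Uhlenbeck Compactifications in Higher Dimensions]
{Algebraic and Gauge-Theoretic Donaldson--Uhlenbeck Compactifications in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the points of the Greb--Toma moduli space of slope-semistable sheaves on a polarized manifold. We then show that every projective manifold of dimension at least three carries vector bundles whose algebraic and gauge-theoretic Donaldson--Uhlenbeck compactifications are not homeomorphic.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a complex projective manifold of dimension $n\geqslant 2$ with a very ample line bundle $\cO(1)$. Consider the moduli space of slope-stable holomorphic structures with fixed determinant on a $C^\infty$ vector bundle over $X$. By the Donaldson--Uhlenbeck--Yau theorem it is also a moduli space of Hermitian--Yang--Mills connections, and each of the two descriptions leads to a compactification. The algebraic one is the closure $\Mmu$ in the moduli space $M^{\mu ss}$ of slope-semistable sheaves of Greb--Toma \cite{G-T}. The gauge-theoretic one, $\MHYM$, was constructed by Greb--Sibley--Toma--Wentworth \cite{GSTW} on the basis of the work of Tian \cite{T}. Its points are pairs $(E,C)$ of a polystable reflexive sheaf and an effective cycle of codimension two. The two spaces are related by the comparison map
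\[
\overline\Phi:\Mmu\to\MHYM,\qquad [F]\mapsto\gamma(F):=((\gr F)^{**},C_F),
\]
where $\gr F$ is the graded sheaf of a Jordan--H\"older filtration and $C_F$ is the codimension two cycle of $(\gr F)^{**}/\gr F$.

On a surface, $\gamma(F)$ determines the point $[F]$, and $\overline\Phi$ is a homeomorphism. This goes back to Li \cite{Li}; see also Morgan \cite{M} and \cite{H-L}, \S 8.2.

In higher dimensions, the relation between the two spaces has remained open. Greb and Toma proved that $[F]$ determines $\gamma(F)$. They predicted that $M^{\mu ss}$ records exactly one more datum, namely a connected component of a fiber of the morphism from a Quot scheme to the Chow variety, and they confirmed this when that fiber is connected (\cite{G-T}, \S 1.1). Pavel \cite{P}, \S 6, obtained analogous results for pure sheaves. Greb, Sibley, Toma and Wentworth proved that $\overline\Phi$ is a finite holomorphic map, and posed the problem of finding an example in which it is not injective (\cite{GSTW}, \S 1.6). Such an example needs more than a disconnected fiber of a Quot scheme: two different components must contain limits of stable vector bundles.

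We prove the prediction and solve the problem. For a reflexive sheaf $E$, let $Z_c(E,C)\subset\Quot(E)$ be the set of quotients of $E$ that are supported in codimension at least two, have cycle $C$, and have kernel of numerical class $c$.

\begin{MainTheorem}\leavevmode
\begin{enumerate}[(i)]
\item Let $M^{\mu ss}$ be the moduli space for the class $c$ and a fixed determinant, and let $(E,C)$ be a value of $\gamma$ on it. The points of $M^{\mu ss}$ over $(E,C)$ correspond bijectively to the connected components of $Z_c(E,C)$.
\item Let $(X,\cO(1))$ be arbitrary of dimension $n\geqslant 3$, and let $r\geqslant n$. There are a $C^\infty$ bundle of rank $r$ and a determinant for which $\overline\Phi$ has a fiber with at least $2^{\lceil r/2\rceil}$ points.
\item For every $n\geqslant 3$, there are a manifold $X$ of dimension $n$ and a bundle of rank two on it for which $\overline\Phi$ is not injective.
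\item In {\rm (ii)} and {\rm (iii)}, there is no homeomorphism at all between $\Mmu$ and $\MHYM$.
\end{enumerate}
\end{MainTheorem}

Thus the two compactifications agree for all bundles on $X$ if and only if $X$ is a surface. The failure already occurs in rank three on $\mathbb P^3$. It is not caused by reducible or singular limit connections, for in all our examples $E$ is stable and locally free.

In \S 1 we recall the two moduli spaces and state the classification of points (Theorem \ref{points}) and the existence of examples (Theorem \ref{examples}). In \S 2 we attach a connected component of $Z_c(E,C)$ to every semistable sheaf and follow it through degenerations by Langton's method. Theorem \ref{points} is proved in \S 3. It is a connectedness theorem of Zariski's type for a morphism that is not proper, and we supply the missing properness by products of Gieseker moduli spaces. The examples are constructed in \S 4, and the Main Theorem is deduced in \S 5.

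Two cases are not treated here. Greb and Toma also allow stability with respect to $n-1$ different ample classes. We work with a single polarization, as in \cite{GSTW}, because we use Gieseker moduli spaces. Also, (ii) says nothing about ranks $r<n$. For $X=\mathbb P^n$, that range runs into the classical problem of constructing indecomposable bundles of small rank.

\section{Moduli of slope-semistable sheaves and the comparison map}

We work over $\mathbb C$. Varieties are reduced but may be reducible. Unless Gieseker stability is mentioned, \emph{(semi)stable} means torsion-free and slope-(semi)stable with respect to $\cO(1)$. A \emph{polystable} sheaf is a direct sum of stable sheaves of one slope. The factors of a Jordan--H\"older filtration are required to be stable, hence torsion-free. The sheaf $\gr F$ depends on the filtration, whereas $\gamma(F)$ does not.

\subsection{}\label{GT}
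Fix a numerical class $c$ of positive rank and a line bundle $\Lambda$. The semistable sheaves of class $c$ and determinant $\Lambda$ are parametrized by a locally closed subscheme of a Quot scheme. Let $S$ be its weak normalization. A special linear group $G$ acts on $S$, and the orbits are the isomorphism classes of sheaves. Let $\mathcal L=\lambda(u)$ be the determinant line bundle of \cite{G-T}. The class $u$ is a linear combination of $[\cO_Y]$ and $[\cO_x]$, where the curve $Y$ is an intersection of $n-1$ hyperplane sections and $x\in X$ is a point. A power of $\mathcal L$ is generated by invariant sections, and
\[
M:=M^{\mu ss}=\Proj\bigoplus_{k\geqslant 0}H^0(S,\mathcal L^{\otimes kN})^G
\]
for a suitable $N>0$ (\cite{G-T}, \S 4). This is a projective variety with a $G$-invariant surjection $\varphi:S\to M$. We use three properties.
\begin{enumerate}[(a)]
\item $(\varphi_*\cO_S)^G=\cO_M$. This follows from the definition by localizing at invariant sections.
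\item A flat family of semistable sheaves of class $c$ and determinant $\Lambda$ over a weakly normal variety has a classifying morphism to $M$. It pulls back an ample line bundle on $M$ to a positive power of $\lambda(u)$ (\cite{G-T}, Main Theorem).
\item If $[F]=[F']$ in $M$, then $\gamma(F)=\gamma(F')$ (\cite{G-T}, Theorem 5.5).
\end{enumerate}
There is a family over $\mathbb A^1$ with fiber $\gr F$ at the origin and $F$ elsewhere. Hence (b) gives $[F]=[\gr F]$.

\subsection{}\label{HYM}
Fix in addition a $C^\infty$ bundle of class $c$. The stable holomorphic structures on it with determinant $\Lambda$ form a Zariski open subset of $M$, whose closure is $\Mmu$. We suppress the metric data that enter the definition of $\MHYM$. By \cite{GSTW}, Theorem 1.2 and \S 1.4, $\MHYM$ is a compact reduced complex space, and $[F]\mapsto\gamma(F)$ defines a finite surjective holomorphic map $\overline\Phi:\Mmu\to\MHYM$. It restricts to an isomorphism between dense Zariski open subsets.

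\subsection{}
For a polystable reflexive sheaf $E$, let $Z(E,C)\subset\Quot(E)$ be the set of quotients supported in codimension at least two whose codimension two cycle is $C$. This is a fiber of the Quot-to-Chow map, hence closed. The numerical class of the kernel is locally constant, so $Z_c(E,C)$ is projective and is a union of connected components of $Z(E,C)$. The kernel of each quotient in $Z(E,C)$ is semistable, with reflexive hull $E$.

The group $\Aut(E)$ is a product of general linear groups. It is therefore connected, and it preserves every connected component of $Z(E,C)$. For this reason the choice of isomorphisms in the next statement does not matter.

\begin{theorem}\label{points}
Let $F$ and $F'$ be semistable of class $c$ and determinant $\Lambda$, and choose any Jordan--H\"older filtrations. Then $[F]=[F']$ in $M$ if and only if $\gamma(F)=\gamma(F')=:(E,C)$ and the quotients $E/\gr F$ and $E/\gr F'$ lie in the same connected component of $Z(E,C)$.
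\end{theorem}

\begin{theorem}\label{examples}
Let $n\geqslant 3$, and assume one of the following.
\begin{enumerate}[(i)]
\item $X$ is arbitrary, $r\geqslant n$, and $\ell=2^{\lceil r/2\rceil}$.
\item $X=\mathbb P(\cO\oplus\cO\oplus\eta)$ for a line bundle $\eta$ of order two on an abelian variety of dimension $n-2$, and $r=\ell=2$.
\end{enumerate}
Then, for any polarization, there are a stable vector bundle $E$ of rank $r$, a cycle $C$, subsheaves $F_1,\dots,F_\ell\subset E$, and vector bundles $\mathcal A,\mathcal B$ with these properties:
\begin{enumerate}[(a)]
\item the quotients $E/F_i$ are $\ell$ distinct isolated points of $Z(E,C)$;
\item each $F_i$ is the cokernel of an injective homomorphism $\mathcal A\to\mathcal B$;
\item some homomorphism $\mathcal A\to\mathcal B$ is injective on every fiber.
\end{enumerate}
\end{theorem}

Theorem \ref{points} will be proved in \S\S 2 and 3, and Theorem \ref{examples} in \S 4.

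\section{Jordan--H\"older graded sheaves in families}

In this section the class and the determinant are not fixed, but all semistable sheaves have one slope $\mu$.

\begin{definition}
Let $K$ be a torsion-free sheaf whose reflexive hull $E=K^{**}$ is polystable, and let $C$ be the cycle of $E/K$. We denote by $\kappa(K)$ the pair consisting of $E$, up to isomorphism, and the connected component of $Z(E,C)$ that contains $E/K$.
\end{definition}

Direct sum of quotients defines a morphism
\[
Z(E,C)\times Z(E',C')\to Z(E\oplus E',C+C').
\]
Hence $\kappa(K\oplus K')$ depends only on $\kappa(K)$ and $\kappa(K')$.

Suppose that $K^{**}=E_1\oplus\dots\oplus E_l$, and filter $K$ by $K_i=K\cap(E_1\oplus\dots\oplus E_i)$. Then $\bigoplus K_i/K_{i-1}$ is the limit of $K$ in the Quot scheme under a one-parameter subgroup of $\Aut(K^{**})$ that rescales the summands. Therefore
\begin{equation}\label{onePS}
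\kappa(K)=\kappa\Bigl(\bigoplus_i K_i/K_{i-1}\Bigr).
\end{equation}

\begin{lemma}\label{JH}
For a semistable sheaf $F$, the invariant $\tau(F):=\kappa(\gr F)$ does not depend on the Jordan--H\"older filtration.
\end{lemma}

\begin{proof}
We use induction on the rank. Let $F_1$ and $F_1'$ be the first terms of two filtrations. They are stable of slope $\mu$ and saturated in $F$.

Suppose that $F_1\cap F_1'\neq 0$. Since $\mu(F_1+F_1')\leqslant\mu$, the intersection has slope at least $\mu$, and so it has full rank in both sheaves. Thus $F_1=F_1'$, and we apply the induction hypothesis to $F/F_1$.

Otherwise, let $K$ be the saturation of $F_1\oplus F_1'$ in $F$. As $\mu(K)\leqslant\mu$, the quotient $K/(F_1\oplus F_1')$ is supported in codimension at least two. It follows that $K^{**}=F_1^{**}\oplus (F_1')^{**}$ and that $K/F_1$ and $K/F_1'$ are stable of slope $\mu$. By the induction hypothesis for $F/F_1$ and $F/F_1'$, we may assume that both filtrations have second term $K$ and induce the same filtration of $F/K$. Finally, \eqref{onePS} gives
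\[
\kappa(F_1\oplus K/F_1)=\kappa(K)=\kappa(F_1'\oplus K/F_1').\qedhere
\]
\end{proof}

The invariant $\tau(F)$ determines $\gamma(F)$. If $K^{**}$ is polystable, then $\tau(K)=\kappa(K)$ by \eqref{onePS}. If $0\to F'\to F\to F''\to 0$ is an exact sequence of semistable sheaves of slope $\mu$, then concatenation of filtrations shows that
\begin{equation}\label{additive}
\tau(F)=\tau(F'\oplus F'').
\end{equation}

Let $A$ be the local ring of a smooth curve at a closed point, $t$ a uniformizer, and $\mathbb K$ the fraction field. By a \emph{model} of a semistable sheaf $F$ on $X_{\mathbb K}$ we mean an $A$-flat coherent sheaf $\mathcal F$ on $X_A$ with generic fiber $F$ whose special fiber $\mathcal F_0$ is semistable. Models exist by Langton's theorem \cite{La}. The proof of the next proposition uses his elementary modifications.

\begin{proposition}\label{limit}\leavevmode
\begin{enumerate}[(i)]
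\item The invariant $\tau_0(F):=\tau(\mathcal F_0)$ does not depend on the model $\mathcal F$.
\item If $F$ has a filtration with semistable factors $G_1,\dots,G_l$ of slope $\mu$, then $\tau_0(F)=\tau_0(G_1\oplus\dots\oplus G_l)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) We regard two models $\mathcal F,\mathcal F'$ as subsheaves of the direct image of $F$ on $X_A$. After rescaling, $t^N\mathcal F\subset\mathcal F'\subset\mathcal F$ for some $N$. The sheaves $\mathcal G^i=\mathcal F\cap t^{-i}\mathcal F'$ are coherent and $A$-flat, and they satisfy
\[
\mathcal G^0=\mathcal F',\qquad \mathcal G^N=\mathcal F,\qquad t\mathcal G^{i+1}\subset\mathcal G^i\subset\mathcal G^{i+1}.
\]
Put $I_i=\mathcal G^i/t\mathcal G^{i+1}$ and $J_i=\mathcal G^{i+1}/\mathcal G^i$. We have exact sequences
\[
0\lto J_i\lto\mathcal G^i_0\lto I_i\lto 0,\qquad
0\lto I_i\lto\mathcal G^{i+1}_0\lto J_i\lto 0.
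\]
Since $t\mathcal G^{i+1}=\mathcal G^i\cap t\mathcal F$, the sheaf $I_i$ embeds in $\mathcal F_0$. Since $\mathcal G^i=\mathcal G^{i+1}\cap t^{-i}\mathcal F'$, the sheaf $J_i$ embeds in $\mathcal F'_0$. The middle terms have slope $\mu$ by flatness. Hence each of $I_i$ and $J_i$ is zero or semistable of slope $\mu$. The middle terms are therefore semistable, and \eqref{additive} gives $\tau(\mathcal G^i_0)=\tau(\mathcal G^{i+1}_0)$ for every $i$.

(ii) Choose models $\mathcal G_i$ of $G_i$. The formation of $\Ext^1$ commutes with the base change from $A$ to $\mathbb K$, and multiplying an extension class by a power of $t$ does not change the middle term over $\mathbb K$. By induction on $l$, the sheaf $F$ has a model that is a successive extension of the $\mathcal G_i$. Now apply \eqref{additive} to its special fiber.
\end{proof}

\begin{proposition}\label{constant}
Let $\mathcal F$ be a flat family of semistable sheaves over a connected variety $B$. If $\gamma(\mathcal F_b)$ is independent of $b\in B$, then so is $\tau(\mathcal F_b)$.
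\end{proposition}

\begin{proof}
Write $\gamma(\mathcal F_b)=(E,C)$. We may assume that $B$ is a smooth curve with function field $\mathbb K$. After passing to a finite cover, the generic fiber has a Jordan--H\"older filtration with geometrically stable factors $G_1,\dots,G_l$. It spreads out to a Jordan--H\"older filtration of $\mathcal F_b$ for all $b$ in a dense open set.

For such $b$, the $i$-th factor embeds in a stable summand of $E$. There are finitely many summands up to isomorphism, so one of them, say $E_i$, occurs for infinitely many $b$. By generic base change there is a non-zero homomorphism $G_i\to E_i\otimes\mathbb K$. By stability it is injective, with cokernel supported in codimension at least two. As the Quot scheme is proper, $G_i$ extends to a subsheaf $\mathcal K_i\subset E_i\boxtimes\cO_B$ with $B$-flat quotient.

The family $\mathcal K=\bigoplus\mathcal K_i$ has polystable fibers and generic fiber $\bigoplus G_i$. Proposition \ref{limit} gives
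\[
\tau(\mathcal F_b)=\kappa(\mathcal K_b)\qquad\text{for every }b\in B.
\]
In particular, $\bigoplus E_i\cong E$, and $\mathcal K$ defines a morphism $B\to Z(E,C)$. Its image lies in one connected component.
\end{proof}

\section{Connectedness of the fibers of $\varphi$}

Theorem \ref{points} says that $\tau$ and $\varphi$ have the same fibers on $S$. We begin with the easier implication, which is essentially contained in \cite{G-T}, \S 5.

\subsection{}\label{easy}
Let $B\to Z_c(E,C)$ be a morphism from a smooth projective curve, where $\det E=\Lambda$, and let
\[
0\lto\mathcal K\lto E\boxtimes\cO_B\lto\mathcal T\lto 0
\]
be the corresponding family. Away from the support of $C$, each $\mathcal T_b$ has dimension at most $n-3$. Hence the image of $\Supp\mathcal T$ in $X$ has dimension at most $n-2$, and general $Y$ and $x$ avoid it. It follows that $\lambda_{\mathcal K}(u)$ has degree zero. By \S\ref{GT} (b), the classifying morphism $B\to M$ is constant. Since $[F]=[\gr F]$, we conclude that $\tau(F)=\tau(F')$ implies $[F]=[F']$.

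\subsection{}\label{P}
For the converse, we construct a projective substitute for $S$. The stable summands of the polystable sheaves in $S$ are torsion-free quotients of a fixed sheaf and have a fixed slope. They form a bounded family by Grothendieck's lemma (\cite{H-L}, Lemma 1.7.9). Thus only finitely many sequences $(c_1,\dots,c_l)$ occur as the classes of the Jordan--H\"older factors of sheaves in $S$.

For each sequence, write the Gieseker moduli space of class $c_i$ as a good quotient of an open subset $R_i$ of a Quot scheme (\cite{H-L}, Chap.~4). Take the closed subset of $\prod R_i$ where the product of the determinants is $\Lambda$. Let $S'$ be the weak normalization of the disjoint union of these sets. It carries the family of direct sums, which are semistable of class $c$. Each of its pieces has a projective good quotient by a connected reductive group, finite over the corresponding product of Gieseker moduli spaces. Let $P$ be the disjoint union of these quotients.

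The classifying morphism $S'\to M$ is invariant, and so it descends to a proper morphism
\[
\psi:P\to M.
\]
By \eqref{additive}, $\tau$ is unchanged when a summand is replaced by a sheaf that is $S$-equivalent to it in Gieseker's sense. Hence $\tau$ is a well-defined function on the closed points of $P$.

\begin{lemma}\label{Pconstant}
The function $\tau$ is constant on each connected component of each fiber of $\psi$.
\end{lemma}

\begin{proof}
Let $W$ be an irreducible component of a fiber. The irreducible components of its preimage in $S'$ are closed and invariant, so they have closed images. One of them therefore maps onto $W$. On that component, $\gamma$ is constant by \S\ref{GT} (c), and $\tau$ is constant by Proposition \ref{constant}.
\end{proof}

\begin{proposition}\label{corr}
There is a closed $G$-invariant subvariety $\Gamma\subset S\times_MP$, where $G$ acts trivially on $P$, such that
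\begin{enumerate}[(i)]
\item $\Gamma\to S$ is proper and surjective;
\item $\tau(s)=\tau(p)$ for every closed point $(s,p)\in\Gamma$;
\item the image $R$ of $\Gamma\times_S\Gamma$ in $P\times_MP$ is closed.
\end{enumerate}
\end{proposition}

\begin{proof}
Take an irreducible component of $S$, and spread out a Jordan--H\"older filtration at its geometric generic point. We obtain a smooth irreducible variety $U$, a morphism $\sigma:U\to S$ dominating the component, and a filtration of the pulled-back family whose factors are flat with stable fibers. Stable sheaves are Gieseker stable. After shrinking $U$, the factors thus define a morphism $U\to S'$, and hence $\pi:U\to P$. Let $\Gamma$ be the union, over all components of $S$, of the closures of the images of
\[
G\times U\to S\times P,\qquad (g,v)\mapsto(g\cdot\sigma(v),\pi(v)).
\]
It is $G$-invariant, and it lies in $S\times_MP$ because $[F]=[\gr F]$. As $P$ is projective, $\Gamma\to S$ is proper. Its image is dense, which proves (i).

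Let $(s,p)\in\Gamma$. There is a morphism from a pointed smooth curve $(B,0)$ to $\Gamma$ that sends $0$ to $(s,p)$ and lifts to one of the varieties $G\times U$ over $B\setminus\{0\}$. Let $F$ be the generic fiber of the family given by $B\to S$. Then $\tau(s)=\tau_0(F)$. The lift gives a filtration of $F$ with geometrically stable factors $G_i$. Each $G_i$ has a model with Gieseker semistable special fiber (\cite{H-L}, Theorem 2.B.1), and these special fibers represent the image of $p$ in the product of Gieseker moduli spaces. Hence $\tau(p)=\tau_0(\bigoplus G_i)$, and (ii) follows from Proposition \ref{limit}.

The set $R$ is constructible. Let $(p,q)$ be a closed point of its closure. There are a pointed smooth curve $(B,0)$, morphisms $p(\cdot),q(\cdot):B\to P$ with values $p,q$ at $0$, and a morphism $s:B\setminus\{0\}\to S$ such that $(s(b),p(b))$ and $(s(b),q(b))$ lie in $\Gamma$ for $b\neq 0$. By Langton's theorem, after shrinking $B$ there is a morphism $s':B\to S$ with $s'(b)\in G\cdot s(b)$ for $b\neq0$. Since $\Gamma$ is closed and invariant, it contains $(s'(0),p)$ and $(s'(0),q)$. Thus $(p,q)\in R$.
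\end{proof}

The last step lifts idempotents over a complete local ring, as in Zariski's connectedness theorem and in Koll\'ar's treatment of finite equivalence relations \cite{K}.

\begin{proof}[Proof of Theorem \ref{points}]
By \S\ref{easy}, it remains to show that $\tau$ is constant on the fiber $S_m$ over a closed point $m\in M$. Let $A$ be the completed local ring of $M$ at $m$, and let a hat denote base change to $\Spec A$. Recall that for a proper $A$-scheme, restriction to the closed fiber is a bijection on subsets that are both open and closed. This is a consequence of the theorem on formal functions.

Fix a value $\theta$ of $\tau$ on $S_m$. By Lemma \ref{Pconstant}, the locus $\{\tau=\theta\}$ is open and closed in $P_m$. It extends to an open and closed subset $P^\theta\subset\widehat P$. The two inverse images of $P^\theta$ in $\widehat R$ have the same closed fiber by Proposition \ref{corr} (ii). Since $\widehat R$ is proper over $A$ by (iii), they coincide.

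Consequently, the inverse image of $P^\theta$ in $\widehat\Gamma$ is a union of fibers of $\widehat\Gamma\to\widehat S$. This map is closed and surjective. We thus obtain an open and closed subset $S^\theta\subset\widehat S$, which meets $S_m$ exactly in $\{\tau=\theta\}$. It is $G$-invariant because $G$ is connected. Its characteristic function is therefore an idempotent of $H^0(\widehat S,\cO)^G$. Direct images and invariants commute with flat base change, so \S\ref{GT} (a) gives
\[
H^0(\widehat S,\cO)^G=\bigl((\varphi_*\cO_S)^G\bigr)_m\otimes_{\cO_{M,m}}A=A.
\]
The ring $A$ is local and $S^\theta$ is not empty. Hence $S^\theta=\widehat S$, and $\tau=\theta$ on $S_m$.
\end{proof}

\section{Isolated quotients with smoothable kernels}

We now prove Theorem \ref{examples}. Case (i) occupies \S\S\ref{pairs}--\ref{resolution}, and case (ii) is treated in \S\ref{ranktwo}.

\subsection{}\label{pairs}
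Let $r\geqslant n\geqslant 3$ and put $k=\lceil r/2\rceil$, so that $2k\leqslant r+1$. For $j=1,\dots,k$, choose a general section $h_j$ of $\cO(2)$ and a $2\times2$ matrix $\Psi_j$ of general sections of $\cO(2)$. The divisor $D_j=\{h_j=0\}$ is smooth and connected. We use the two classical sheaves attached to a determinantal equation,
\[
L_j^+=\Coker\bigl(\Psi_j:\cO_{D_j}(-2)^{\oplus2}\to\cO_{D_j}^{\oplus2}\bigr),\qquad
L_j^-=\Coker\bigl({}^t\Psi_j:\cO_{D_j}(-2)^{\oplus2}\to\cO_{D_j}^{\oplus2}\bigr).
\]
Since $h_j,\det\Psi_j$ is a regular sequence, both have a resolution
\begin{equation}\label{resL}
0\lto\cO(-4)^{\oplus2}\lto\cO(-2)^{\oplus4}\lto\cO^{\oplus2}\lto L_j^\pm\lto0
\end{equation}
on $X$. In particular, they are pure of codimension two. They have the same cycle $C_j$, the divisor of $\det\Psi_j$ on $D_j$. For $\varepsilon\in\{+,-\}^k$, put
\[
Q_\varepsilon=\bigoplus_jL_j^{\varepsilon_j},\qquad
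Q=\bigoplus_j(L_j^+\oplus L_j^-)=Q_\varepsilon\oplus Q_{-\varepsilon},\qquad
C=\sum_jC_j.
\]

\begin{lemma}\label{Q}\leavevmode
\begin{enumerate}[(i)]
\item For every $s$, the locus where the fiber $Q(x)$ has dimension $s$ is of codimension at least $s$ in $X$.
\item There is no non-zero homomorphism between two different sheaves in the list $L_1^+,L_1^-,\dots,L_k^+,L_k^-$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Our data form a general section of the globally generated bundle $\cO(2)^{\oplus5k}$. In a fiber of this bundle, the condition that $h_j=0$ and $\Psi_j$ has rank one is of codimension two, and it contributes two to $\dim Q(x)$. The condition that $h_j=0$ and $\Psi_j=0$ is of codimension five, and it contributes four. Conditions for different $j$ are independent, so (i) follows by a dimension count.

(ii) For different indices, the supports have no common component, and the assertion follows from purity. Consider a homomorphism $L_j^+\to L_j^-$. As $\dim D_j\geqslant2$, Kodaira vanishing gives $H^1(\cO_{D_j}(-2))=0$. The homomorphism therefore lifts to the presentations, that is, there are constant matrices $a,b$ with $a\Psi_j={}^t\Psi_j\,b$ on $D_j$. The four entries of $\Psi_j$ are linearly independent on $D_j$, since $h^0(X,\cO(2))\geqslant5$. Hence $aw={}^tw\,b$ for every complex $2\times2$ matrix $w$. The identity matrix gives $a=b$. The symmetric matrices show that $a$ is scalar, and a non-symmetric matrix then gives $a=0$. The other direction is symmetric.
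\end{proof}

\subsection{}
Let $V=\mathbb C^{r+1}$ and choose general linear maps $V\to\mathbb C^2$, one for each $L_j^\pm$. By \eqref{resL} they define a homomorphism $V\otimes\cO\to Q$. If $\dim Q(x)=s>0$, then $s\leqslant n$, and the choices for which $V\to Q(x)$ is not onto have codimension $r+2-s>n-s$. By Lemma \ref{Q} (i), $V\otimes\cO\to Q$ is surjective. Put
\[
K=\Ker(V\otimes\cO\to Q),\qquad K_\varepsilon=\Ker(V\otimes\cO\to Q_\varepsilon).
\]
Then $K_\varepsilon/K\cong Q_{-\varepsilon}$.

Since $2k\leqslant r+1$, the linear map $V\to\mathbb C^{2k}$ belonging to $\varepsilon$ is surjective. Splitting it and using \eqref{resL}, we get
\begin{equation}\label{resK}
0\lto\cO(-4)^{\oplus2k}\lto\mathcal B\lto K_\varepsilon\lto0,\qquad
\mathcal B:=\cO(-2)^{\oplus4k}\oplus\cO^{\oplus(r+1-2k)}.
\end{equation}

\begin{proposition}\label{section}
Let $m\gg0$, let $f\in H^0(K(m))$ be general, and put
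\[
E=\Coker\bigl(f:\cO(-m)\to V\otimes\cO\bigr).
\]
\begin{enumerate}[(i)]
\item $E$ is locally free of rank $r$.
\item $E$ is stable.
\item If $\alpha\in\Hom(K,Q)$ satisfies $\alpha(f)=0$, then $\alpha=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $m_0$ such that $K(m_0)$ is globally generated, and let $m\geqslant m_0$.

(i) At a point $x$ with $\dim Q(x)=s$, the values of the sections of $K(m)$ in $V$ fill the kernel of $V\to Q(x)$. This kernel has dimension $r+1-s>n-s$. By Lemma \ref{Q} (i), a general $f$ vanishes nowhere as a section of $V\otimes\cO(m)$.

(ii) Fix a smooth complete intersection curve $Y\subset X$ of genus at least two, cut out by sections of powers of $\cO(1)$ and disjoint from $\Supp Q$. For $m\gg0$, the restriction
\[
H^0(K(m))\to V\otimes H^0(\cO_Y(m))
\]
is surjective. There is a stable bundle on $Y$ of rank $r$ and determinant $\cO_Y(m)$. For $m\gg0$, any such bundle is globally generated, and hence generated by $r+1$ sections. It is then the cokernel of a map $\cO_Y(-m)\to V\otimes\cO_Y$. By openness of stability, $E|_Y$ is stable for general $f$. So is the restriction of $E$ to a general complete intersection curve of the same type, and this implies that $E$ is stable.

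(iii) Let $\alpha\neq0$, and choose $f_0\in H^0(K(m_0))$ with $\alpha(f_0)\neq0$. By purity, the support of $\alpha(f_0)$ has dimension $n-2\geqslant1$. It therefore imposes at least $m-m_0+1$ conditions on the sections $g$ of $\cO(m-m_0)$. Looking at the products $gf_0$, we see that $\{f\mid\alpha(f)=0\}$ has codimension at least $m-m_0+1$ in $H^0(K(m))$. When this number is at least $\dim\Hom(K,Q)$, the union of these subspaces over all $[\alpha]\in\mathbb P(\Hom(K,Q))$ is not dense.
\end{proof}

\subsection{}\label{resolution}
For each $\varepsilon$, put $F_\varepsilon=K_\varepsilon/\cO(-m)f\subset E$. Then $E/F_\varepsilon=Q_\varepsilon$. These are $2^k$ points of $Z(E,C)$, and they are distinct by Lemma \ref{Q} (ii). The Zariski tangent space of $\Quot(E)$ at such a point is
\[
\Hom(F_\varepsilon,Q_\varepsilon)=\{\alpha\in\Hom(K_\varepsilon,Q_\varepsilon)\mid\alpha(f)=0\}.
\]
By Proposition \ref{section} (iii), every $\alpha$ in this space vanishes on $K$. It thus comes from $\Hom(Q_{-\varepsilon},Q_\varepsilon)$, which is zero by Lemma \ref{Q} (ii). Hence the points are isolated even in $\Quot(E)$, and (a) holds.

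For $m\gg0$ we have $H^1(\cO(m-4))=0$, so $f$ lifts to $\mathcal B$ in \eqref{resK}. This gives
\[
0\lto\mathcal A\lto\mathcal B\lto F_\varepsilon\lto0,\qquad
\mathcal A:=\cO(-4)^{\oplus2k}\oplus\cO(-m),
\]
which is (b). The bundle $\mathcal Hom(\mathcal A,\mathcal B)$ is globally generated. A general homomorphism therefore drops rank in codimension at least $r+1>n$, that is, nowhere. This is (c), and case (i) of Theorem \ref{examples} is proved.

\subsection{}\label{ranktwo}
For case (ii), let $B$ be the abelian variety and $\widetilde B\to B$ the \'etale double cover that trivializes $\eta$. Then $X$ is the quotient of $\mathbb P^2\times\widetilde B$ by the involution that acts as $(x:y:z)\mapsto(x:y:-z)$ on $\mathbb P^2$ and as the covering involution on $\widetilde B$. The bundle $\cO_{\mathbb P^2}(1)$ descends to a line bundle $\xi$ on $X$ with $x,y\in H^0(\xi)$ and $z\in H^0(\xi\eta)$. Put
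\[
E=\Coker\bigl((x,y,z):\xi^{-1}\to\cO\oplus\cO\oplus\eta\bigr).
\]
Its pull-back to $\mathbb P^2\times\widetilde B$ is $T_{\mathbb P^2}(-1)\boxtimes\cO$, which has positive slope. If a line bundle $\cO_{\mathbb P^2}(a)\boxtimes N$ maps non-trivially to it, then $a\leqslant0$ and $H^0(N^{-1})\neq0$, so its degree is at most zero. Hence $E$ is stable for every polarization.

Let $C_1=\{x=z=0\}$ and $C_2=\{y=z=0\}$, with ideal sheaves $I_1$ and $I_2$, and let $C=C_1+C_2$. The $C_i$ are disjoint sections of $X\to B$, and $E|_{C_i}\cong\cO\oplus\eta$. The same map $(x,y,z)$ defines two subsheaves of $E$,
\[
F_1=\Coker(\xi^{-1}\to I_1\oplus\cO\oplus I_2\eta),\qquad
F_2=\Coker(\xi^{-1}\to\cO\oplus I_2\oplus I_1\eta),
\]
with $E/F_1=\cO_{C_1}\oplus\eta|_{C_2}$ and $E/F_2=\eta|_{C_1}\oplus\cO_{C_2}$.

Let $T\in Z(E,C)$ have the same Hilbert polynomial as these two quotients, namely that of $\cO_{C_1}\oplus\cO_{C_2}$. Since $C$ has multiplicity one, the maximal pure quotient of $T$ is $T_1\oplus T_2$, where $T_i$ is a torsion-free quotient of rank one of $\cO\oplus\eta$ on $C_i$. The kernel of $\cO\oplus\eta\to T_i$ is a line bundle of degree at most zero. If the degree is zero, the kernel is one of the two summands, as $\eta\not\cong\cO$. If it is negative, the Hilbert polynomial of $T_i$ exceeds that of $\cO_{C_i}$ for large arguments. Comparing Hilbert polynomials, we find that both degrees vanish and that $T=T_1\oplus T_2$. There are thus exactly four such $T$, and (a) follows.

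The Koszul resolutions $0\to\xi^{-2}\eta\to\xi^{-1}\oplus\xi^{-1}\eta\to I_i\to0$ show that (b) holds with
\[
\mathcal A=\xi^{-1}\oplus\bigl(\xi^{-2}\oplus\xi^{-2}\eta\bigr),\qquad
\mathcal B=\xi^{-1}\oplus\bigl(\cO\oplus\xi^{-1}\oplus\xi^{-1}\eta\oplus\xi^{-1}\eta\bigr).
\]
For (c), take the direct sum of the identity of $\xi^{-1}$ and the matrix
\[
\begin{pmatrix} y^2+z^2&0\\ x&z\\ z&x\\ 0&y\end{pmatrix}.
\]
The first column never vanishes, so the matrix has rank two where $y\neq0$. Where $y=0$ and $z\neq0$, the first two rows are independent. Where $y=z=0$, the second and third rows are independent. This proves Theorem \ref{examples}.

\section{Topology of the two compactifications}

Theorems \ref{points} and \ref{examples} will show that $\overline\Phi$ is not injective. To exclude every other homeomorphism as well, we use the well-known topological invariance of normalization (cf.\ \cite{G-M}, \S 4).

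\begin{lemma}\label{top}
Let $g:W\to W'$ be a finite surjective holomorphic map of compact reduced complex spaces that restricts to an isomorphism between dense Zariski open subsets. If $g$ is not injective, then $W$ and $W'$ are not homeomorphic.
\end{lemma}

\begin{proof}
For a reduced complex space $U$, let $U^\circ$ be the set of points near which $U$ is a topological manifold. It contains the regular locus, and a connected component of $U^\circ$ stays connected when the singular locus, of real codimension at least two, is removed. Hence the irreducible components of $U$ are the closures of the connected components of $U^\circ$. Homeomorphisms therefore preserve irreducible components and their dimensions.

Let $\nu:N\to W$ be the normalization. For open $U\subset W$, the connected components of $\nu^{-1}(U)$ correspond to the irreducible components of $U$. These sets form a basis of the topology of $N$, and
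\[
\nu^{-1}(w)=\varprojlim_{U\ni w}\pi_0(U^\circ).
\]
Thus every homeomorphism of reduced complex spaces lifts to their normalizations.

The map $g\circ\nu$ is the normalization of $W'$. A homeomorphism $W\to W'$ would therefore induce a homeomorphism between the compact analytic sets
\[
\Delta=N\times_WN\quad\text{and}\quad\Delta'=N\times_{W'}N.
\]
As $g$ is not injective, $\Delta\subsetneq\Delta'$. Let $d$ be the largest dimension of an irreducible component of $\Delta'$ that is not contained in $\Delta$. Every $d$-dimensional component of $\Delta$ is then a component of $\Delta'$. So $\Delta$ has strictly fewer $d$-dimensional components than $\Delta'$, and the two sets are not homeomorphic.
\end{proof}

\begin{proof}[Proof of Main Theorem]
(i) The kernel $K$ of a quotient in $Z_c(E,C)$ is semistable of class $c$ and determinant $\det E=\Lambda$, and $\tau(K)=\kappa(K)$. Thus every connected component of $Z_c(E,C)$ occurs as a value of $\tau$. The assertion now follows from Theorem \ref{points}.

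(ii), (iii) Take the data of Theorem \ref{examples}. Let $U\subset\Hom(\mathcal A,\mathcal B)$ be the open set of injective homomorphisms with stable cokernel. The cokernels form a flat family over $U$ with constant determinant. Each $F_i$ is stable, because it agrees with $E$ in codimension one, and so it occurs in this family by (b).

By (c), the locally free cokernels are parametrized by a dense open subset of $U$. This subset is connected, so they all have the same underlying $C^\infty$ bundle. For this bundle, the classifying morphism $U\to M$ takes values in $\Mmu$. In particular,
\[
[F_i]\in\Mmu\qquad\text{and}\qquad\overline\Phi([F_i])=(E,C)\qquad(i=1,\dots,\ell).
\]
By (a) and Theorem \ref{points}, these $\ell$ points are distinct.

(iv) By \S\ref{HYM}, Lemma \ref{top} applies to $\overline\Phi$.
\end{proof}

\end{document}
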